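# The Poincaré–Birkhoff–Witt theorem for magmatic operads over the integers and in prime characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holtkamp proved a Poincaré–Birkhoff–Witt (PBW) theorem in characteristic 0 for the free algebras over the operads $\mathrm{Mag}$ and $\mathrm{Mag}_\omega$. We prove a multilinear PBW theorem over every commutative ring, with an explicit basis of the primitive elements, for a class of operads containing these two. We then determine exactly when the primitive operad is free. For $\mathrm{Mag}$ and $\mathrm{Mag}_\omega$ this happens precisely over $\mathbb Q$-algebras, and for the commutative magma operad precisely when all odd primes are invertible. Over fields of any characteristic we prove PBW, Milnor–Moore and Nielsen–Schreier theorems, and we parametrize all primitively generated bialgebras by unconstrained structure constants.

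## 1. Introduction

### 1.1. Setting

Call an operad $O$ in sets *magmatic* if:

- $O(0)=\{1\}$ and $O(1)=\{\mathrm{id}\}$;
- its part of positive arity is the free operad on finite $\Sigma_r$-sets $M(r)$, $r\ge2$, with $M(2)\neq\emptyset$.

For a nonempty finite set $I$, the elements of $O(I)$ are thus rooted trees with leaf set $I$ and vertices decorated by $M$. For $t\in O(I)$ and $J\subseteq I$, we obtain $t|_J\in O(J)$ by putting $1$ in the other inputs.

Fix $\mu\in M(2)$ and write $ab=\mu(a,b)$. Then $a1=1a=a$. Products are left-normed: $abc=(ab)c$. We write $[n]=\{1,\dots,n\}$.

The main examples are $\mathrm{Mag}_N$ and $\mathrm{Cmg}_N$ for $2\le N\le\omega$. Each has one generator $\vee^r$ for every integer $2\le r\le N$. It has no symmetry in $\mathrm{Mag}_N$ and is fully symmetric in $\mathrm{Cmg}_N$. Putting $1$ in an input of $\vee^r$ gives $\vee^{r-1}$, where $\vee^1=\mathrm{id}$. We omit the index when $N=2$.

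Let $k$ be a nonzero commutative ring and $P=kO$. Elements of $O$ act diagonally on tensor products of $O$-algebras. An *$O$-bialgebra* is an $O$-algebra with a coassociative coproduct and a counit that are both homomorphisms.

The free algebra $A(V)=\bigoplus_{n\ge0}A_n(V)$ is an $O$-bialgebra with $V$ primitive. Put
$$R(V)=\operatorname{Prim}A(V)=\bigoplus_{n\ge1}R_n(V).$$
The multilinear primitive elements form a suboperad $L=L_k$ of $P$, usually denoted $\operatorname{Prim}P$.

### 1.2. Previous results

The following is known over a field of characteristic 0.

- Holtkamp's main theorem [H1, §4.7] says that for $\mathrm{Mag}$ and $\mathrm{Mag}_\omega$ the coalgebra $A(V)$ is the symmetric coalgebra on $R(V)$. This determines $\dim L(n)$. He notes that the commutative versions also hold, and asks for generators and relations of the primitive operad. In [H2] he treats all $\mathrm{Mag}_N$ and computes the characters of $L(n)$. See also [BHP], and [LP, Lo] for general frameworks.
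- For $\mathrm{Mag}$, Shestakov and Umirbaev [SU] found operations generating all primitive elements. Pérez-Izquierdo [PI] proved PBW and Milnor–Moore theorems for Sabinin algebras; see also [MP]. Thus $\operatorname{Prim}\mathrm{Mag}$ is the Sabinin operad.
- Chibrikov [C] constructed bases of free Sabinin algebras and proved that their subalgebras are free. The Sabinin operad is itself free, as recorded by Dotsenko and Umirbaev [DU, §7].

Holtkamp's statement is false in characteristic $p$, where $p$-th shuffle powers of elements of positive degree vanish. We shall see that freeness of the Sabinin operad fails there too.

### 1.3. Results

For $n\ge2$, let $\mathcal B(n)$ be the set of partitions of $[n]$ into at least two blocks, together with an element of $M$ whose inputs are indexed by the blocks. We write its elements as $(m;B_1,\dots,B_r)$. Let $Q(n)\subset k\mathcal B(n)$ be the $\Sigma_n$-submodule of elements with coefficient sum zero. It is free of rank $g_n=|\mathcal B(n)|-1$.

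| $O$ | $g_2,g_3,g_4,g_5$ | $g_n$ |
|---|---|---|
| $\mathrm{Mag}$ | $1,5,13,29$ | $2^n-3$ |
| $\mathrm{Mag}_\omega$ | $1,11,73,539$ | ordered Bell number minus $2$ |
| $\mathrm{Cmg}$ | $0,2,6,14$ | $2^{n-1}-2$ |
| $\mathrm{Cmg}_\omega$ | $0,3,13,50$ | Bell number minus $2$ |

A partition $I=I_1\sqcup\dots\sqcup I_r$ of a finite set $I\subset\mathbb N$ is *sorted* if $\min I_1<\dots<\min I_r$. Given sets $\mathcal Y(r)$ of $r$-ary operations, $r\ge 2$, define sets $T(I)$ of *shuffle monomials* as follows. Put $T(\{i\})=\{x_i\}$. For $|I|\ge2$, let $T(I)$ consist of the expressions $y(w_1,\dots,w_r)$ with $y\in\mathcal Y(r)$ and $w_j\in T(I_j)$, over all sorted partitions of $I$ with $r\ge2$.

**Theorem A (integral PBW theorem).** *Let $O$ be magmatic. There are explicit sets $\mathcal Y(n)\subset L_{\mathbb Z}(n)$ of cardinality $g_n$ such that, for every $k$ and every nonempty finite $I\subset\mathbb N$:*

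1. *$T(I)$ is a basis of $L_k(I)$. That is, $L_k$ is the free shuffle operad on $\mathcal Y$ in the sense of [DK].*
2. *The products $w_1w_2\cdots w_r$ with $w_j\in T(I_j)$, over all sorted partitions of $I$, form a basis of $P(I)$.*

Let $(\mathrm{Com}\circ L)(I)=\bigoplus\bigotimes_j L(I_j)$, summed over the unordered partitions of $I$. This is a right $L$-module. Morphisms of such modules are required to be equivariant for the symmetric groups.

**Theorem B (freeness criterion).** *For magmatic $O$ and any $k$, the following are equivalent.*

- *(a) $L_k$ is a free symmetric operad.*
- *(b) $P_{\ge1}\cong\mathrm{Com}\circ L_k$ as right $L_k$-modules.*
- *(c) For every $n$, the cardinalities of the $\Sigma_n$-orbits in $O(n)$ generate the unit ideal of $k$.*

*When these hold, $L_k$ is free on the modules $Q(n)$. In particular:*

1. *$\operatorname{Prim}\mathrm{Mag}_N$ is free if and only if $k$ is a $\mathbb Q$-algebra. Over a field of characteristic $p$, the first obstruction is in arity exactly $p+1$.*
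2. *$\operatorname{Prim}\mathrm{Cmg}_N$ is free if and only if every prime $p>N$ is invertible in $k$. So $\operatorname{Prim}\mathrm{Cmg}_\omega$ is free over $\mathbb Z$.*

Now let $k$ be a field. Put $s(V)=S(V)/(v^p:v\in V)$ in characteristic $p>0$, and $s(V)=S(V)$ in characteristic 0. A superscript $+$ denotes the augmentation ideal. Define
$$M\langle X\rangle=\bigoplus_{r\ge2}kM(r)\otimes_{\Sigma_r}X^{\otimes r},\qquad G(V)=\ker\big(\nu:M\langle s^+V\rangle\to s^+V\big),$$
where $\nu$ multiplies the tensor factors.

Given an ordered basis $(e_i)$, a *standard monomial* is a product $e_{i_1}\cdots e_{i_r}$ with $r\ge0$ and $i_1\le\dots\le i_r$. In characteristic $p$ we also require each index to occur fewer than $p$ times.

Substitution $\gamma:R(R(V))\to R(V)$ makes $R$ a monad, and the primitive elements of any $O$-bialgebra form an $R$-algebra. In characteristic 0, $R$-algebras are $L$-algebras. In characteristic $p$, the same construction for associative algebras gives restricted Lie algebras (cf. [F]), so for $\mathrm{Mag}$ one may call them *restricted Sabinin algebras*. For an $R$-algebra $a:R(\mathfrak g)\to\mathfrak g$, put
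$$U(\mathfrak g)=A(\mathfrak g)/\big(y-a(y):y\in R(\mathfrak g)\big).$$

**Theorem C.** *Let $O$ be magmatic and let $k$ be any field.*

1. *For each vector space $\mathfrak g$ there is a subspace $E\subset R(\mathfrak g)$, isomorphic to $G(\mathfrak g)$, such that every linear map $E\to\mathfrak g$ extends uniquely to an $R$-algebra structure on $\mathfrak g$.*
2. *For each $R$-algebra $\mathfrak g$, the standard monomials in an ordered basis of $\mathfrak g$ form a basis of $U(\mathfrak g)$. This is an $O$-bialgebra, isomorphic to $s(\mathfrak g)$ as a coalgebra, and $\operatorname{Prim}U(\mathfrak g)=\mathfrak g$.*
3. *The functors $U$ and $\operatorname{Prim}$ are inverse equivalences between $R$-algebras and primitively generated $O$-bialgebras.*
4. *Every subalgebra of a free $R$-algebra is free.*

Holtkamp's theorem is the case $\mathfrak g=R(V)$ in characteristic 0. By part 1, the restricted Sabinin structures on a $d$-dimensional space are parametrized by
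$$d\big((p^d-1)(p^d-2)+d\big)$$
scalars subject to no equations.

**Theorem D.** *Let $k$ be a field of characteristic $p>0$.*

1. *For $O=\mathrm{Mag}$, the space $R(V)$ is generated from $V$ by commutators, the Shestakov–Umirbaev operations, and left-normed $p$-th powers.*
2. *For magmatic $O$ and $\dim V<\infty$, we have $\dim R_n(V)=\sum_{j\ge0,\ p^j\mid n}\ell_{n/p^j}$, where $\ell_n$ is the corresponding dimension in characteristic 0.*

**What is new.** For $\mathrm{Mag}$ in characteristic 0, these statements essentially recover the results of §1.2. To my knowledge, the integral Theorem A, the criterion of Theorem B, and Theorems C and D(1) in characteristic $p$ are new, already for $\mathrm{Mag}$. So is the determination of the primitive operads of $\mathrm{Mag}_N$ ($N\ge3$) and $\mathrm{Cmg}_N$, even in characteristic 0.

Lemma 1 below and its consequence D(2) are of classical Borel–Milnor–Moore type [MM], and I claim no novelty for them. Stover [St] showed, for associative twisted Hopf algebras, that multilinear PBW theorems can hold over rings. The proof of C(4) uses the known strategy of passing to enveloping algebras [MS]. A freeness theorem for a different, non-cocommutative coproduct on $\mathrm{Mag}$ appears in [HLR].

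The only result quoted in the proofs is that the Shestakov–Umirbaev operations are primitive. It is used only in §7.

## 2. The coalgebra structure

In §§2 and 3, $k$ is a field.

For an $O$-bialgebra $H$, let $\delta_r:H\to H^{\otimes r}$ be the iterated coproduct followed by $(\mathrm{id}-1\varepsilon)^{\otimes r}$. For $t\in O(n)$ and primitive $w_1,\dots,w_n$ we have
$$\Delta\,t(w_1,\dots,w_n)=\sum_{J\subseteq[n]}t|_J(w_J)\otimes t|_{J^c}(w_{J^c}).\tag{1}$$
Hence
$$\delta_r\,t(w_1,\dots,w_n)=\sum t|_{J_1}(w_{J_1})\otimes\dots\otimes t|_{J_r}(w_{J_r}),\tag{2}$$
summed over the ordered partitions of $[n]$ into $r$ nonempty blocks. This vanishes for $r>n$. For $r=n$ it equals
$$\operatorname{sym}(w_1\cdots w_n):=\sum_{\tau\in\Sigma_n}w_{\tau(1)}\otimes\dots\otimes w_{\tau(n)}.$$

For any space $W$, the map $\operatorname{sym}:s^n(W)\to W^{\otimes n}$ is well defined and injective. Indeed, it sends a monomial $e^\alpha$ to $\prod_i\alpha_i!$ times the sum of the distinct words of content $\alpha$.

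Regard $s(W)$ as an $O$-bialgebra in which every $t$ acts as the product and $W$ is primitive. Since $\delta_n$ is injective on $s^n(W)$, we have $\operatorname{Prim}s(W)=W$.

Suppose $W\subseteq\operatorname{Prim}H$ has an ordered basis. Let $\iota:s(W)\to H$ send each standard monomial to the same left-normed product in $H$. Restrictions of left-normed products are left-normed, so $\iota$ is a coalgebra map by (1).

**Lemma 1.** *If $H$ is generated by $W=\operatorname{Prim}H$, then $\iota$ is bijective. For $t\in O(r)$ and $w_i\in W$,*
$$\iota^{-1}\big(t(w_1,\dots,w_r)\big)=w_1\cdots w_r+(\text{terms of degree}<r).$$

*Proof.* Let $F_r$ be the span of all $t(w_1,\dots,w_n)$ with $n\le r$. Then $H=\bigcup F_r$ and $F_r\subseteq\ker\delta_{r+1}$. We prove $F_r=\ker\delta_{r+1}$ by induction. The case $r=0$ is clear.

Let $r\ge1$ and $\delta_{r+1}x=0$. The tensor $\delta_rx\in(H^+)^{\otimes r}$ is symmetric by (2). By coassociativity it is killed by $\delta_2$ applied to any one factor, so it lies in $W^{\otimes r}$.

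Suppose the characteristic is $p>0$ and $r\ge p$. Any linear form $f^{\otimes p}\otimes f_{p+1}\otimes\dots\otimes f_r$ vanishes on (2), because $\Sigma_p$ acts freely on the summands by permuting the first $p$ blocks, and does not change their values. So no word with a letter occurring at least $p$ times appears in $\delta_rx$.

In every characteristic, therefore, $\delta_rx\in\operatorname{sym}(s^rW)=\delta_rF_r$. Hence $x\in F_r+\ker\delta_r=F_r$.

It follows that $\operatorname{sym}^{-1}\delta_r$ induces an isomorphism $F_r/F_{r-1}\to s^r(W)$ taking $t(w_1,\dots,w_r)$ to $w_1\cdots w_r$. Both assertions follow. ∎

## 3. The symbol of a primitive element

Removing the root of a tree gives
$$A^+(V)=V\oplus A_{\ge2}(V),\qquad A_{\ge2}(V)=M\langle A^+(V)\rangle.$$
Let $q:A(V)\to s(V)$ be the bialgebra map extending $\mathrm{id}_V$. Define the *symbol*
$$\sigma=M\langle q\rangle:A_{\ge2}(V)\longrightarrow M\langle s^+V\rangle.$$
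It keeps the root operation and replaces each branch by the commutative product of its leaves. It is surjective and preserves degrees, and $\nu\sigma=q$.

Since $\operatorname{Prim}s(V)=V$, we have $q(R_{\ge2}(V))=0$. Thus $\sigma(R_{\ge2}(V))\subseteq G(V)$.

For $t\in O(r)$ with $r\ge2$, and $a_i\in A^+(V)$, we have
$$\sigma\big(t(a_1,\dots,a_r)\big)=0\quad\text{if }q(a_j)=0\text{ for some }j,\tag{3}$$
because $q$ kills the branch containing $a_j$.

**Lemma 2.** *The map $\sigma:R_n(V)\to G_n(V)$ is surjective for $n\ge2$.*

*Proof.* Given $z\in G_n(V)$, choose $a\in A_n(V)$ with $\sigma(a)=z$. Then $q(a)=0$.

By Lemma 1, expand $a$ in standard monomials in a homogeneous basis of $R(V)$. Write $a=w+a'+a''$, where the three terms collect the monomials with one factor, with $2,\dots,n-1$ factors, and with $n$ factors.

Every monomial in $a'$ has a factor in $R_{\ge2}(V)$. So $q(w)=q(a')=0$, and $\sigma(a')=0$ by (3). Thus $q(a'')=0$. Since $a''$ is a combination of standard monomials in a basis of $V$, it is zero. Therefore $\sigma(w)=z$. ∎

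A *lifting for $V$* is a graded subspace $E\subseteq R_{\ge2}(V)$ that $\sigma$ maps isomorphically onto $G(V)$. Liftings exist by Lemma 2. If $V$ has an additional grading, a lifting may be chosen separately in each component.

We apply this notion to the vector space $W=R(V)$. To distinguish the two gradings, we call degree with respect to $W$ the *length*.

**Proposition 3.** *Let $W=R(V)$, and let $\gamma:A(W)\to A(V)$ be the homomorphism extending the inclusion. For every lifting $E'$ for $W$, the map $\gamma:E'\to R_{\ge2}(V)$ is an isomorphism.*

*Proof.* Since $\gamma$ is a bialgebra map, $\gamma(E')\subseteq R_{\ge2}(V)$. Choose an ordered basis of $W$. Lemma 1 gives an isomorphism $\iota:s^+W\to A^+(V)$, and hence an isomorphism
$$\lambda=M\langle\iota^{-1}\rangle:A_{\ge2}(V)\longrightarrow M\langle s^+W\rangle.$$
Let $y\in A(W)$ and $z\in M\langle s^+W\rangle$ have length $r\ge2$. Apply Lemma 1 to each branch of $\gamma(y)$, and to the whole element $\lambda^{-1}(z)$. This gives
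$$\lambda\gamma(y)=\sigma(y)+(\text{shorter terms}),\qquad \iota^{-1}\lambda^{-1}(z)=\nu(z)+(\text{shorter terms}).\tag{4}$$
The first formula shows that $\gamma$ is injective on $E'$.

Let $0\ne w\in R_{\ge2}(V)$, and let $z$ be the component of $\lambda(w)$ of greatest length $r$. Then $r\ge2$, whereas $\iota^{-1}(w)$ has length 1. The second formula gives $\nu(z)=0$.

Choose $y\in E'$ of length $r$ with $\sigma(y)=z$. Then $w-\gamma(y)\in R_{\ge2}(V)$, and its image under $\lambda$ involves only lengths less than $r$. Induction on $r$ proves surjectivity. ∎

**Corollary 4.** *Let $E$ be a lifting for $V$, and put $W_{<n}=\bigoplus_{j<n}R_j(V)$. For $n\ge2$,*
$$R_n(V)\subseteq E_n+\sum_{2\le r<n}\gamma\big(R_r(W_{<n})\big).$$

*Proof.* The algebra $A(W)$ is bigraded by length and by degree in $V$. Its component of length $n$ and degree $n$ is $A_n(V)$. Choose a bigraded lifting $E'$ that equals $E_n$ in this component. Its other components of degree $n$ have length $2\le r<n$ and involve only $W_{<n}$. Now apply Proposition 3. ∎

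## 4. Proof of Theorem A

The multilinear versions of $q$ and $\sigma$ make sense over any ring. The map $q:P(n)\to k$ is the sum of the coefficients. The map $\sigma:P(n)\to k\mathcal B(n)$ records the root operation of a tree and the leaf sets of its branches.

Formulas (1)–(3) remain valid. Formula (2) with $r=n$ gives $q(L(n))=0$ for $n\ge2$. Hence $\sigma(L(n))\subseteq Q(n)$.

### The generators

Imitating the definition of cumulants, define $\kappa(t)\in\mathbb ZO(I)$ for $t\in O(I)$ recursively by
$$t=\sum\kappa(t|_{I_1})\,\kappa(t|_{I_2})\cdots\kappa(t|_{I_r}).\tag{5}$$
The sum is over all sorted partitions of $I$, and the term with $r=1$ is $\kappa(t)$. Put $b_0=\sigma(x_1x_2\cdots x_n)\in\mathcal B(n)$.

**Lemma 5.** *The element $\kappa(t)$ is primitive. For $t\in O(n)$ with $n\ge2$, we have $\sigma\kappa(t)=\sigma(t)-b_0$.*

*Proof.* Use induction on $|I|$, the case $|I|=1$ being clear. In the terms of (5) with $r\ge2$, all factors are primitive. By (1), applying $\delta_2$ to such a term distributes its factors between two nonempty sorted products.

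Group the resulting terms by the union $J$ of the blocks on the left. Then (5) for $t|_J$ and $t|_{J^c}$ gives
$$\delta_2\big(t-\kappa(t)\big)=\sum_{\emptyset\ne J\subsetneq I}t|_J\otimes t|_{J^c}=\delta_2(t).$$
So $\kappa(t)$ is primitive. By (3), the terms of (5) with $2\le r<n$ have symbol zero. The term with $r=n$ has symbol $b_0$. ∎

For a set $B$ of indices, let $x_B$ be the left-normed product of its variables in increasing order. Define
$$\mathcal Y(n)=\Big\{\kappa\big(m(x_{B_1},\dots,x_{B_r})\big):(m;B_1,\dots,B_r)\in\mathcal B(n)\setminus\{b_0\}\Big\}.$$
The symbols of these elements are the $b-b_0$ with $b\ne b_0$. They form a basis of $Q(n)$ over every ring. The proof below applies to any integral primitive elements with this property.

### The case of a field

We prove part 1 by induction on $|I|$, the case $|I|=1$ being clear. Let $V$ have basis $(x_i)_{i\in I}$. The space $W=R(V)$ is $\mathbb N^I$-graded, and its component multilinear in $(x_j)_{j\in J}$ is $L(J)$. By induction we may choose a multihomogeneous basis of $W$ containing $T(J)$ for all $\emptyset\ne J\subsetneq I$.

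Grade $A(W)$ by the degree in each of these basis elements. The components of length $r\ge2$ that contribute to $P(I)$ under $\gamma$ are those multilinear in elements $w_j\in T(I_j)$, for a sorted partition $I_1,\dots,I_r$ of $I$.

In such a component, the map $\sigma:R(W)\to G(W)$ is a copy of $\sigma:L(r)\to Q(r)$. So we may choose a multigraded lifting for $W$ that has basis $\{y(w_1,\dots,w_r):y\in\mathcal Y(r)\}$ in this component. Proposition 3 now says that $T(I)$ is a basis of $L(I)$.

For part 2, take a multihomogeneous basis of $W$ containing all $T(J)$. Order it so that $T(J)$ precedes $T(J')$ whenever $\min J<\min J'$. The standard monomials multilinear in $I$ are exactly the stated products. They form a basis by Lemma 1.

### The case of a ring

The products in part 2 are vectors in the finite-rank lattice $\mathbb ZO(I)$. They form a basis over $\mathbb Q$ and over every $\mathbb F_p$. Their determinant is therefore $\pm1$, and they form a basis over every $k$.

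For $r\ge2$, the basis tensor $w_1\otimes(w_2\cdots w_r)$ occurs with coefficient 1 in $\delta_2(w_1\cdots w_r)$. It occurs in $\delta_2$ of no other basis product. So a primitive element involves only products with one factor. This proves part 1 over $k$. ∎

For example, for $\mathrm{Mag}_\omega$ the basis gives $\dim L(3)=11+3=14$ and $\dim L(4)=73+10\cdot11+15=198$, in agreement with [H1].

## 5. Proof of Theorem B

We shall twice use the fact that a surjection between free $k$-modules of the same finite rank is bijective.

**Lemma 6.** *The operad $L$ is free if and only if $\sigma:L(n)\to Q(n)$ has a $\Sigma_n$-equivariant section for every $n\ge2$. In that case it is free on the $Q(n)$.*

*Proof.* Let $\operatorname{Dec}(n)\subseteq L(n)$ be the span of the composites $y(w_1,\dots,w_r)$ of elements of $L$ with $2\le r<n$. By (3), $\sigma$ kills $\operatorname{Dec}(n)$. By Theorem A, $L(n)=k\mathcal Y(n)+\operatorname{Dec}(n)$. Hence there is an exact sequence of $\Sigma_n$-modules
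$$0\longrightarrow\operatorname{Dec}(n)\longrightarrow L(n)\xrightarrow{\ \sigma\ }Q(n)\longrightarrow0.\tag{6}$$

If $L$ is free, its generators have arity at least 2, since $L(0)=0$ and $L(1)=k\,\mathrm{id}$. They form invariant complements to the $\operatorname{Dec}(n)$, so (6) splits.

Conversely, equivariant sections define a morphism from the free operad on $Q$ to $L$. It is surjective by (6) and induction on arity. The free operad has a basis of shuffle monomials in bases of the $Q(r)$. By Theorem A its components have the same ranks as those of $L$. So the morphism is bijective. ∎

The *obstruction in arity $n$* in Theorem B means the failure of (6) to split equivariantly.

**Lemma 7.** *Let $\eta_r\in P(r)$ satisfy $q(\eta_r)=1$ for $1\le r\le n$. Then the map*
$$\bigoplus L(I_1)\otimes\dots\otimes L(I_r)\longrightarrow P(n),\qquad w_1\otimes\dots\otimes w_r\mapsto\eta_r(w_1,\dots,w_r),$$
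*with the sum taken over the sorted partitions of $[n]$, is bijective.*

*Proof.* Let $F_r\subseteq P(n)$ be spanned by the results of applying operations of arity at most $r$ to multilinear primitive elements. Then $F_0=0$ and $F_n=P(n)$.

By Theorem A(2), an element of $P(r)$ killed by $q$ is a combination of products of fewer than $r$ primitive elements. Apply this to $t-\eta_r$ for $t\in O(r)$, and substitute $w_1,\dots,w_r$. Since $L$ is a suboperad,
$$t(w_1,\dots,w_r)\equiv\eta_r(w_1,\dots,w_r)\pmod{F_{r-1}}.$$
The map is therefore surjective, by induction on $r$. The ranks agree by Theorem A. ∎

The invariants of $P(n)$ are spanned by orbit sums. So condition (c) in arity $n$ says exactly that there is an *invariant* $\eta_n\in P(n)$ with $q(\eta_n)=1$.

**(c) ⇒ (b).** When all $\eta_r$ are invariant, the maps of Lemma 7 do not depend on the ordering of the blocks. They define an isomorphism of right $L$-modules.

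**(b) ⇒ (c).** Let $\eta_n$ be the image of the generator of $\mathrm{Com}(n)$. It is invariant. The module $P(n)$ is spanned by $\eta_n$ and by elements $\eta_r(w_1,\dots,w_r)$ with $r<n$. The latter are killed by $q$. Since $q$ is onto, $q(\eta_n)$ is a unit.

**(c) ⇒ (a).** We split (6) in arity $n$ using invariant elements $\eta_r$ *only for $r<n$*. Take any $\eta_n$ with $q(\eta_n)=1$. Lemma 7 gives
$$\ker\big(q:P(n)\to k\big)=L(n)\oplus K,$$
where $K$ is spanned by the $\eta_r(w_1,\dots,w_r)$ with $2\le r<n$. The submodule $K$ is $\Sigma_n$-stable, and $\sigma(K)=0$ by (3).

Write $\eta_B$ for $\eta_{|B|}$ evaluated on the variables indexed by $B$. The map
$$j:k\mathcal B(n)\to P(n),\qquad(m;B_1,\dots,B_r)\mapsto m(\eta_{B_1},\dots,\eta_{B_r})$$
is equivariant, because all blocks have size less than $n$. It satisfies $\sigma j=\mathrm{id}$ and sends $Q(n)$ into $\ker q$. Composing $j|_{Q(n)}$ with the projection onto $L(n)$ along $K$ gives an equivariant section. Lemma 6 now gives (a).

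**(a) ⇒ (c).** Let $n\ge2$, and let $\Sigma_n$ act on $[n+2]$ fixing the last two points. The elements
$$b=(\mu;[n],\{n+1,n+2\}),\qquad b'=(\mu;[n+1],\{n+2\})$$
of $\mathcal B(n+2)$ are distinct and fixed by $\Sigma_n$. By Lemma 6 there is a $\Sigma_n$-invariant $w\in L(n+2)$ with $\sigma(w)=b-b'$.

The coefficients of $w$ on the trees with symbol $b$ thus add up to 1. These trees form the $\Sigma_n$-set $O(n)\times O(2)$, with trivial action on the second factor. The coefficients of $w$ are constant on orbits. So 1 is a $k$-linear combination of the orbit cardinalities of $O(n)$.

**The case $\mathrm{Mag}_N$.** Every orbit in $O(n)$ has cardinality $n!$. So (c) holds exactly when $k$ is a $\mathbb Q$-algebra.

Let $k$ be a field of characteristic $p$. Invariant $\eta_r$ exist for $r<p$, so (6) splits for $n\le p$. In arity $p+1$, consider the distinct $\Sigma_p$-fixed elements
$$b=(\mu;[p],\{p+1\}),\qquad b'=(\mu;\{p+1\},[p]).$$
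In the symbol of any $\Sigma_p$-invariant element, the coefficient of $b$ is a multiple of $p!$, hence zero. So $b-b'$ has no invariant lift, and (6) does not split.

**The case $\mathrm{Cmg}_N$.** Condition (c) says that, for every prime $p$ not invertible in $k$ and every $n$, some orbit has cardinality prime to $p$. Equivalently, a Sylow $p$-subgroup of $\Sigma_n$ fixes a tree.

Suppose $p>N$. If a $p$-cycle fixes a tree with $p$ leaves, it preserves the partition of the leaves into branches at the root. That partition must consist of singletons. This requires a root of arity $p$, which is not available.

Suppose $p\le N$. We show by induction on $|I|$ that every finite $p$-group $S$ acting on a nonempty finite set $I$ fixes a tree in $O(I)$. Let $|I|\ge2$.

- If $S$ is intransitive, it preserves a partition into two blocks.
- If $S$ is transitive, a point stabilizer lies in a subgroup of index $p$, so $S$ preserves a partition into $p$ blocks.

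In each orbit of blocks, choose one block and, by induction, a tree on it fixed by the stabilizer of that block. Transport these trees by $S$ and graft them onto the symmetric generator $\vee^2$ or $\vee^p$. The resulting tree is fixed by $S$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Let $k$ be a field and $\mathfrak g$ a vector space with an ordered basis. Put $A=A(\mathfrak g)$, and let $E$ be any lifting for $\mathfrak g$. The map $\iota:s(\mathfrak g)\to A$ satisfies $q\iota=\mathrm{id}$.

**Proposition 8.** *Let $c:E\to\mathfrak g$ be any linear map, and let $\mathcal J\subset A$ be the ideal generated by the elements $y-c(y)$, $y\in E$. Then $A=\iota(s(\mathfrak g))\oplus\mathcal J$.*

*Proof. The sum is $A$.* It suffices to prove, by induction on $n\ge1$, that
$$a\equiv\iota q(a)\pmod{\mathcal J+A_{<n}}\qquad(a\in A_n).$$
This is clear for $n=1$. For $n\ge2$, the induction hypothesis applied to the branches gives $a\equiv M\langle\iota\rangle\sigma(a)$. So the class of an element of $A_n$ depends only on its symbol.

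The symbol of $a-\iota q(a)$ is killed by $\nu$. It therefore equals $\sigma(y)$ for some $y\in E_n$. Hence $a-\iota q(a)\equiv y\equiv c(y)\equiv0$.

*The sum is direct.* For $n\ge2$ put $D_n=\iota(s^n\mathfrak g)\oplus E_n$. Since $\nu\sigma\iota=\mathrm{id}$ and $\sigma$ maps $E_n$ isomorphically onto $G_n(\mathfrak g)$, the map
$$\sigma:D_n\longrightarrow M\langle s^+\mathfrak g\rangle_n$$
is an isomorphism. Define $f:D_n\to s^+\mathfrak g$ by $f\iota=\mathrm{id}$ and $f|_{E_n}=c$. Then $f-q$ strictly lowers degree.

We construct, degree by degree, linear maps
$$\theta:M\langle s^+\mathfrak g\rangle\to s^+\mathfrak g,\qquad h:A^+\to s^+\mathfrak g$$
such that $\theta-\nu$ and $h-q$ strictly lower degree. Start with $h=\mathrm{id}$ on $\mathfrak g$.

Suppose both maps are defined in degrees less than $n$, where $n\ge2$. For $a\in A_n$, the element $M\langle h\rangle(a)$ is already defined. It has the form $\sigma(a)+\rho(a)$, with $\rho(a)$ in degrees less than $n$. Set
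$$\theta(\sigma y)=f(y)-\theta(\rho y)\quad(y\in D_n),\qquad h=\theta\circ M\langle h\rangle\quad\text{on }A_n.$$
The degree conditions persist, and $h=f$ on $D_n$.

By construction, $h$ intertwines the operations of $M$ on $A^+$ with the operations $\theta$ on $s^+\mathfrak g$. Its kernel is thus an ideal of $A^+$. It is also an ideal of $A$, since putting $1$ in some inputs of an operation gives another operation of $O$.

We have $h(y-c(y))=0$ for $y\in E$, so $\mathcal J\subseteq\ker h\subseteq A^+$. Since $h\iota=\mathrm{id}$ on $s^+\mathfrak g$, the sum is direct. ∎

**Parts 1 and 2.** The ideal $\mathcal J$ is generated by primitive elements, so $H_c=A/\mathcal J$ is an $O$-bialgebra. By Proposition 8, $\iota:s(\mathfrak g)\to H_c$ is a coalgebra isomorphism. Hence $\operatorname{Prim}H_c=\mathfrak g$.

This gives an $R$-algebra structure $a_c$ on $\mathfrak g$, characterized by $y\equiv a_c(y)\pmod{\mathcal J}$ for all $y\in R(\mathfrak g)$. Thus $a_c|_E=c$ and $H_c=U(\mathfrak g,a_c)$.

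It remains to show that two $R$-algebra structures $a,a'$ that agree on $E$ are equal. Both are the identity on $R_1(\mathfrak g)$. Suppose they agree on $W_{<n}=\bigoplus_{j<n}R_j(\mathfrak g)$. For $y\in R_r(W_{<n})$ with $r<n$, we have $R(a)y=R(a')y\in R_r(\mathfrak g)$. The axiom for algebras over a monad gives
$$a(\gamma y)=a\big(R(a)y\big)=a'\big(R(a')y\big)=a'(\gamma y).$$
By Corollary 4, $a=a'$ on $R_n(\mathfrak g)$. So every structure equals $a_c$ for a unique $c$. This proves parts 1 and 2.

**Part 3.** By part 2, the natural map $\mathfrak g\to\operatorname{Prim}U(\mathfrak g)$ is an isomorphism of $R$-algebras. If $H$ is primitively generated, the natural bialgebra map $U(\operatorname{Prim}H)\to H$ preserves standard monomials. These form a basis on both sides, by part 2 and Lemma 1.

**Part 4.** First let $\mathfrak h\subseteq R(V)$ be a graded subalgebra. Extend an ordered basis of $\mathfrak h$ to one of $R(V)$. Part 2 and Lemma 1 show that $U(\mathfrak h)\to A(V)$ is injective. Its image $H$ is a graded subbialgebra with $\operatorname{Prim}H=\mathfrak h$.

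The inclusion $H^+\subseteq A^+(V)$ splits as a linear map. Hence
$$M\langle H^+\rangle\longrightarrow M\langle A^+(V)\rangle=A_{\ge2}(V)$$
is injective. Since $\mathfrak h$ generates $H$, we have $H^+=\mathfrak h+M\langle H^+\rangle$. Choose a graded subspace $X\subseteq\mathfrak h$ with $H^+=X\oplus M\langle H^+\rangle$.

The free algebra $A^+(X)$ satisfies the same recursion. So the bialgebra map $A(X)\to H$ is bijective, by induction on the degree in $V$. Taking primitive elements gives $R(X)\cong\mathfrak h$.

Now let $\mathfrak h$ be any subalgebra, and let $\operatorname{gr}\mathfrak h\subseteq R(V)$ be the span of the top homogeneous components of its elements. Choose a linear map $\varphi:\operatorname{gr}\mathfrak h\to\mathfrak h$ with $\varphi(u)=u+(\text{lower terms})$ for homogeneous $u$. If $y\in R(\operatorname{gr}\mathfrak h)$ has degree $n$ in $V$, then
$$\gamma\big(R(\varphi)y\big)=\gamma(y)+(\text{terms of degree}<n).$$
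The left side lies in $\mathfrak h$, so $\gamma(y)\in\operatorname{gr}\mathfrak h$. Thus $\operatorname{gr}\mathfrak h$ is a graded subalgebra, and it is free on a graded subspace $X$.

By the same formula, the morphism $R(X)\to\mathfrak h$ extending $\varphi|_X$ induces an isomorphism of associated graded spaces. It is therefore bijective. ∎

## 7. Proof of Theorem D

**Part 1.** For $\mathrm{Mag}$ we have $M\langle X\rangle=X\otimes X$. Let $u=x_1\cdots x_m$ and $v=y_1\cdots y_n$ with $m,n\ge1$. The Shestakov–Umirbaev operations $\pi(u;v;z)$ are the multilinear operations in the $x_i$, the $y_j$ and $z$ defined recursively by
$$(uv)z-u(vz)=\sum_{I\subsetneq[m],\ J\subsetneq[n]}\big(u|_I\;v|_J\big)\,\pi\big(u|_{I^c};\,v|_{J^c};\,z\big).$$
They have integer coefficients and are primitive over $\mathbb Q$ ([SU]; see also [MP, §4.1]). They are therefore primitive over every ring. Commutators and, in characteristic $p$, left-normed $p$-th powers of primitive elements are primitive by (1).

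Let $W$ have basis $(e_i)$. Apply these three kinds of operations to basis elements in $A(W)$. By (3), the resulting symbols in $s^+W\otimes s^+W$ are
$$uv\otimes e_i-u\otimes ve_i,\qquad e_i\otimes e_j-e_j\otimes e_i,\qquad e_i^{p-1}\otimes e_i,$$
where $u,v$ are monomials of positive degree. Let $B\subseteq G(W)$ be their span. We show that $B=G(W)$ in each multidegree $\alpha$ of total degree at least 2.

By the first family, the component of multidegree $\alpha$ of $s^+W\otimes s^+W$ is spanned modulo $B$ by tensors $u\otimes e_i$.

*Suppose all $\alpha_i<p$.* Two distinct such tensors have the form $we_j\otimes e_i$ and $we_i\otimes e_j$. If $w=1$, they are congruent by the second family. Otherwise both are congruent to $w\otimes e_ie_j$. So the quotient by $B$ has dimension at most one. Since $\nu$ is nonzero in this multidegree, $B=\ker\nu$ there.

*Suppose some $\alpha_i\ge p$.* A nonzero spanning tensor must have the form $we_i^{p-1}\otimes e_i$. If $w=1$, it belongs to the third family. Otherwise it is congruent to $w\otimes e_i^p=0$. So $B$ is the whole component.

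Now take $W=R(V)$ with a homogeneous basis. Since $B=G(W)$, there is a lifting for $W$ spanned by values of the three kinds of operations on basis elements. By Proposition 3, every element of $R_n(V)$ with $n\ge2$ is a combination of such operations applied to primitive elements of smaller degree. Induction on $n$ proves part 1.

**Part 2.** Put $d_n=\dim R_n(V)$. The algebra $A(V)$ has a basis of trees with leaves labelled by a basis of $V$, so its Hilbert series does not depend on the field. Lemma 1, in characteristics $p$ and $0$, gives
$$\prod_{n\ge1}\Big(\frac{1-z^{pn}}{1-z^n}\Big)^{d_n}=\prod_{n\ge1}(1-z^n)^{-\ell_n}.$$
Thus $\ell_n=d_n-d_{n/p}$, where $d_{n/p}=0$ if $p\nmid n$. Iterating gives the formula. ∎
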